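\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\pa}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Graded bundles with arbitrary weights\\ and homogeneity relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabowski and Rotkiewicz proved that a smooth action of the monoid $(\R_{\ge0},\cdot)$ admits an atlas of homogeneous coordinates. The weights are then non-negative integers. We extend their theorem to all real weights, with a condition which is both necessary and sufficient, by allowing the homothety $h_0$ to be a relation. A vector field has homogeneous coordinates with integer weights around a zero if and only if the graphs of its local flow $h_t$ extend smoothly to $t=0$ as submanifolds. Real weights correspond to smooth dependence on finitely many powers of $t$. A global version characterizes the actions whose fixed point set has an invariant neighbourhood isomorphic to a graded bundle. We also show that commuting weight vector fields need not have simultaneously homogeneous coordinates, and we determine exactly when they do.
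\end{abstract}

\section{Introduction}

A vector bundle is determined by its homotheties \cite{GR0}. Grabowski and Rotkiewicz \cite{GR} proved much more: every smooth action $h$ of the monoid $(\R_{\ge0},\cdot)$ on a connected manifold, called a {\it homogeneity structure}, comes from a graded bundle. Thus the smoothness of $h_t$ at $t=0$ forces the existence of coordinates with $y^i\circ h_t=t^{w_i}y^i$, where the $w_i$ are non-negative integers. The theorem has since been carried over to holomorphic actions \cite{JR} and to supermanifolds \cite{JR,GL}, with the same range of weights.

Negative and non-integer weights have been studied as well. They occur in the $\Z$-graded bundles of Grabowska, Grabowski and Ravanpak \cite{GGR}, and in the homogeneity manifolds of Grabowska and Grabowski \cite{GG} (see also \cite{GK}). In these theories, however, homogeneous coordinates are a part of the definition, and the contrast with \cite{GR} is pointed out in \cite[Section 2]{GGR}. The method of \cite{GR} does not apply. It builds the coordinates from the jets of the curves $t\mapsto h_t(p)$ at $t=0$, and in the presence of a negative weight most of these curves have no limit.

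What does have a limit is the graph of $h_t$. For $h_t(x,y)=(tx,t^{-1}y)$ it is given by $x'=tx$, $y=ty'$, and these equations define a submanifold also for $t=0$. We call an action of $\R_{>0}$ whose graphs extend smoothly to $t=0$ a {\it homogeneity relation}. Homogeneity structures are the special case in which the extended family consists of graphs of a smooth family of maps.

Our main result, Theorem~\ref{t:main}, says that the local form of this condition is equivalent to the existence of homogeneous coordinates with integer weights. If the graphs are allowed to depend smoothly on finitely many positive powers of $t$, we obtain in the same way all real weights. No fibration is given in advance, and nothing is assumed about the set of zeros or about the eigenvalues. In particular, an action of $\R_{>0}$ has an atlas of homogeneous coordinates with integer weights as soon as the closure of its graph is a smooth submanifold with boundary.

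Theorem~\ref{t:global} is the global counterpart. It gives a necessary and sufficient condition for an invariant neighbourhood of the fixed point set to be a graded bundle. For a monoid action this neighbourhood is the whole manifold, so we recover the theorem of \cite{GR} and extend it to positive real weights. For weights of both signs the neighbourhood can be smaller, and examples show that this cannot be avoided.

In algebraic geometry, a family extending the graphs of a $\mathbb G_m$-action to $t=0$ was constructed by Drinfeld \cite{Dr}. We argue in the opposite direction, from the family to the grading. The mixed variables used to describe the graphs go back to Shilnikov \cite{Sh}, and it is classical that resonances produce logarithms. For one vector field, the passage from formal to smooth coordinates belongs to the theory of Sternberg \cite{St}, Chen \cite{Chen} and Roussarie \cite{Ro}. For commuting vector fields it was established under hyperbolicity assumptions by Dumortier and Roussarie \cite{DR} and Chaperon \cite{Ch}. We prove a version for real weights with no such assumption (Theorem~\ref{t:lin}). Its proof combines Nelson's scattering approach to Sternberg's theorem \cite{Ne} with the minimal vectors of Kempf and Ness \cite{KN}.

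This version also gives the theory of double structures. Commuting homogeneity structures always have simultaneously homogeneous coordinates \cite[Section 5]{GR}. For general weights, the relation between these two kinds of compatibility is left open in \cite{GG}. We show in Section~\ref{s:double} that commutation alone is not enough, and that the exact additional condition is that all linear combinations of the given vector fields are again weight vector fields.

All manifolds below are smooth, finite-dimensional, Hausdorff and second countable. Supermanifolds are not treated.

\section{Graded bundles}

Let $\Delta$ be a vector field on a manifold $M$ of dimension $N\geq1$. For $t>0$ we denote by $h_t$ the time $\ln t$ map of its maximal flow, and by $R_t\subset M\times M$ the graph of $h_t$. Complete vector fields correspond in this way to smooth actions of $\R_{>0}$. At a zero $\theta$ of $\Delta$ we have $T_\theta h_t=t^A$, where $A$ is the linear part of $\Delta$.

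\begin{definition}[cf.\ \cite{GG}]
A local function $f$ is {\it homogeneous of weight} $w\in\R$ if $\Delta(f)=wf$. We call $\Delta$ a {\it weight vector field} if around each point there are homogeneous coordinates, that is, coordinates in which
$$\Delta=\sum_i w_iy^i\pa_{y^i}.$$
\end{definition}

Only the zeros of $\Delta$ matter here. Near any other point we can write $\Delta=\pa_{x^1}$, and $(e^{wx^1},x^2,\dots,x^N)$ are homogeneous coordinates for any $w\ne0$. At a zero, the weights are the eigenvalues of $A$. The coordinates of non-zero weight vanish there and the others can be translated, so homogeneous coordinates can be centred at any zero in their domain.

\begin{definition}[cf.\ \cite{GGR}]
A {\it graded bundle} is a fibre bundle $E\to M_0$ with an action $e\mapsto t.e$ of $\R_{>0}$ which, in suitable local trivializations $U\times\R^n$, reads
$$t.(x,y^1,\dots,y^n)=(x,t^{w_1}y^1,\dots,t^{w_n}y^n),\qquad w_i\in\R\setminus\{0\}.$$
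It is {\it split} if it is a direct sum of vector bundles $E_w$ on which $t$ acts as $t^w$. Dimensions and weights may depend on the component of $M_0$.
\end{definition}

Let us write homogeneous coordinates as $y=(u,v)$, where $u$ collects the coordinates of non-negative weight and $v$ those of negative weight. If primes refer to the second factor of the product, the graph $R_t$ is given by
\begin{equation}\label{e:model}
u'=t^Au,\qquad v=t^{-A}v'.
\end{equation}
Only non-negative powers of $t$ occur, so we can pass to the limit $t=0$. On a graded bundle the resulting relation is
$$R_0=\{(p,q):\ \lim_{t\to0}t.p=\lim_{t\to\infty}t.q\},$$
where both limits are required to exist, and $R_t\circ R_s=R_{ts}$ for all $t,s\ge0$. So the monoid $(\R_{\ge0},\cdot)$ still acts, but by relations.

\begin{example}\label{ex:log}
For $n\ge2$ let $\Delta=x\pa_x-y\pa_y+(xy)^n\pa_z$ on $\R^3$. The graph $R_t$ is given by
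$$x'=tx,\qquad y=ty',\qquad z'=z+(xy')^n\,t^n\ln t,$$
so it extends to $t=0$ in class $C^{n-1}$. For any function $f$, the Taylor coefficient of $(xy)^n$ in $\Delta(f)$ equals $\pa_zf(0)$. Hence $\Delta(f)=0$ implies $df(0)=0$, and there are no homogeneous coordinates at $0$. Thus no finite order of differentiability can replace smoothness in our main theorem, even for the eigenvalues $1,-1,0$.
\end{example}

\section{Weight vector fields}\label{s:lin}

Here we reduce the existence of homogeneous coordinates to conditions on zero sets and on jets. With Section~\ref{s:double} in mind, we treat several vector fields at once.

Let $\ft$ be a finite-dimensional Euclidean space, and let $\Delta_a$, $a\in\ft$, be commuting vector fields which depend linearly on $a$ and vanish at $\theta$. Assume that their linear parts are diagonalizable over $\R$. Then in suitable coordinates centred at $\theta$ we have
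$$\Delta_a(y)=A_ay+Y_a(y),\qquad A_a=\operatorname{diag}(w_1(a),\dots,w_N(a)),\qquad Y_a(y)=O(|y|^2),$$
with $w_i\in\ft^*$. We put $L_a=\exp A_a$. A vector field is {\it formally equivalent to $A_a$ at $q$} if, for every $r$, it has the same $r$-jet at $q$ as the linear field $A_a$ in some coordinates centred at $q$. A function is {\it flat} on a set if it vanishes there together with all its partial derivatives.

\begin{definition}
A set $I\subset\{1,\dots,N\}$ is {\it balanced} if $\sum_{i\in I}c_iw_i=0$ for some $c_i>0$. The empty set is balanced. We put $\ft_I=\bigcap_{i\in I}\ker w_i$, so that $\ft_\emptyset=\ft$, and consider the following condition.
\begin{description}
\item[$(\mathrm F_I)$] Near $\theta$, the common zeros of the fields $\Delta_b$, $b\in\ft_I$, form a submanifold $F$ of dimension $\#\{i:w_i|_{\ft_I}=0\}$, and $\ft_I$ has a basis of elements $b$ such that $\Delta_b$ is formally equivalent to $A_b$ at every point of $F$.
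\end{description}
\end{definition}

Our strategy is to make the $Y_a$ flat on the coordinate subspaces
$$\R^I=\{y:\ y^j=0\text{ for }j\notin I\},$$
one at a time. List all subsets of $\{1,\dots,N\}$ in an order of non-decreasing cardinality. Fix a subset $I$, and let $Z$ be the union of the $\R^J$ over all $J$ preceding $I$. Then $Z$ is invariant under all $L_a$, and
\begin{equation}\label{e:Z}
\bigcup_{i\in I}\R^{I\setminus\{i\}}\ \subset\ Z\ \subset\ \bigcup_{i\in I}\{y^i=0\}.
\end{equation}
{\it In the four lemmas below we assume that all $Y_a$ are flat on $Z$ near $0$.} A change of coordinates is {\it admissible} if its difference from the identity is flat on $Z$ and has zero 1-jet at $0$. Such a change preserves the linear parts and the assumption. The letter $\beta$ denotes a smooth function on a Euclidean space, supported in the unit ball and equal to $1$ near $0$.

\begin{lem}\label{l:jets}
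If $(\mathrm F_I)$ holds, then after an admissible change of coordinates $Y_b$ is flat on $\R^I$ near $0$ for all $b\in\ft_I$.
\end{lem}

\begin{proof}
Let $(b_l)$ be the basis from $(\mathrm F_I)$. For $q\in F$ and $r\ge1$, the fields $\Delta_{b_l}$ act on the $r$-jets of functions at $q$ as commuting diagonalizable operators. The eigenvalues of $\Delta_{b_l}$ are the numbers $\sum_j\alpha_jw_j(b_l)$, where $\alpha$ is a multi-index with $|\alpha|\le r$. They do not depend on $q$. Let $P_{i,l,r}$ be a polynomial equal to $1$ at $w_i(b_l)$ and to $0$ at the other eigenvalues, and put
$$y^i_r=\Big(\prod_lP_{i,l,r}(\Delta_{b_l})\Big)(y^i).$$
These functions are defined on a neighbourhood of $0$ independent of $r$.

The $r$-jet of $y^i_r$ at $q\in F$ is the component of the $r$-jet of $y^i$ in the joint eigenspace of weight $w_i|_{\ft_I}$. Truncation of jets commutes with the $\Delta_{b_l}$, so $y^i_{r+1}-y^i_r$ has zero $r$-jet along $F$. Moreover, $y^i_r-y^i$ is flat on $Z$, because $\Delta_b(y^i)-w_i(b)y^i$ is, and vector fields preserve flatness.

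Let $\rho$ be a submersion with $F=\rho^{-1}(0)$ near $0$, and define
$$\tilde y^i=y^i_1+\sum_{r\ge1}\beta(\rho/\varepsilon_r)\,(y^i_{r+1}-y^i_r).$$
On a fixed compact neighbourhood of $0$, the $C^r$-norm of the $r$th term is $O(\varepsilon_r)$. We choose $\varepsilon_r>0$ so that it is at most $2^{-r}$. Then the series converges with all derivatives, $\tilde y^i$ has the same $r$-jet as $y^i_r$ along $F$, and the change $y\mapsto\tilde y$ is admissible.

For $b\in\ft_I$ the function $\Delta_b(\tilde y^i)-w_i(b)\tilde y^i$ is flat on $F$. As $\Delta_b$ vanishes on $F$, we get $\tilde y^i|_F=0$ whenever $w_i|_{\ft_I}\ne0$. By the assumption on the dimension, these equations define $F$ near $0$. So in the new coordinates $F$ contains a neighbourhood of $0$ in $\R^I$.
\end{proof}

Suppose now that $I\ne\emptyset$, so that $0\in Z$. We rescale the coordinates and multiply all $Y_a$ by one cut-off function. We can then assume that the $Y_a$ are compactly supported on $\R^N$ and flat on the whole of $Z$, and that the fields $\Delta_a=A_a+Y_a$ agree with the given ones on the open unit ball $B$. They are complete, and they commute on $B$. Let $\phi_a$ be the time one map of $\Delta_a$, and put
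$$S(a,y)=\phi_{-a}(L_ay),\qquad K_b(a,y)=D\phi_{-a}(L_ay)\,Y_b(L_ay).$$

\begin{lem}\label{l:est}
We have
\begin{equation}\label{e:cook}
S(a,y)=y-\int_0^1K_a(\sigma a,y)\,d\sigma.
\end{equation}
For $|y|\le1$, $|\alpha|\le r$ and every $m\ge1$,
\begin{equation}\label{e:est}
|\pa^\alpha_{a,y}K_b(a,y)|\le C_{r,m}\,|b|\,e^{C_r|a|}\dist(L_ay,Z)^m,
\end{equation}
where $C_r$ does not depend on $m$. Finally, on the open set of pairs $(a,y)$ such that
\begin{equation}\label{e:inside}
\phi_{-\sigma a}(L_ay)\in B\quad\text{for }0\le\sigma\le1,
\end{equation}
we have
\begin{equation}\label{e:der}
(D_yS)A_by=\Delta_b(S)-K_b,\qquad (D_aS)b=-K_b.
\end{equation}
\end{lem}

\begin{proof}
The flow of $\Delta_a$ preserves $\Delta_a$, so $\frac d{d\sigma}S(\sigma a,y)=-K_a(\sigma a,y)$. This gives (\ref{e:cook}).

We have $|\Delta_a(x)|\le C|a||x|$, and each $x$-derivative of $\Delta_a$ of positive order is $O(|a|)$, uniformly in $x$. A derivative $\xi$ of $x(\sigma)=\phi_{\sigma a}(z)$ with respect to $(a,z)$ satisfies an equation $\dot\xi=D\Delta_a(x)\xi+Q$. Here $Q$ is a polynomial in derivatives of lower order, with coefficients $O((1+|a|)(1+|x|))$. By Gronwall's inequality and induction, each derivative of $(a,z)\mapsto\phi_a(z)$ is bounded by $Ce^{C|a|}(1+|z|)^C$, with $C$ depending on its order. Also, $L_ay$ and its derivatives are $O(e^{C|a|})$ for $|y|\le1$. By Taylor's formula, each derivative of $Y_b$ at $z$ is $O(|b|\dist(z,Z)^m)$. The chain rule now gives (\ref{e:est}).

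Assume (\ref{e:inside}) and put $z=L_ay$. Along this trajectory the flow preserves $\Delta_b$, so $D\phi_{-a}(z)\Delta_b(z)=\Delta_b(S)$. By variation of constants, the derivative of $a\mapsto\phi_{-a}(z)$ in the direction $b$, with $z$ fixed, is $-\Delta_b(S)$. The vector $L_aA_by=\Delta_b(z)-Y_b(z)$ is also the derivative of $a\mapsto L_ay$ in the direction $b$. Both formulae (\ref{e:der}) follow.
\end{proof}

In the next two proofs we write $y=(x,z)$, with $x=(y^i)_{i\in I}$ and $z=(y^j)_{j\notin I}$. In each of them it is enough to find an admissible $\Psi$ such that
\begin{equation}\label{e:goal}
D\Psi(y)A_by-\Delta_b(\Psi(y))\quad\text{is flat on $\R^I$ near $0$, for all $b\in\ft$.}
\end{equation}

\begin{lem}\label{l:unb}
If $I$ is not balanced, then after an admissible change of coordinates all $Y_b$ are flat on $\R^I$ near $0$.
\end{lem}

\begin{proof}
By Stiemke's theorem of the alternative, there is $a\in\ft$ with $w_i(a)\le0$ for all $i\in I$ and $w_{i_0}(a)=-1$ for some $i_0\in I$. Take $C\ge1+\max_j|w_j(a)|$. If $\tau\ge0$, $|y|\le1$ and $|z|\le e^{-C\tau}$, then $\dist(L_{\tau a}y,Z)\le2e^{-\tau}$, by (\ref{e:Z}). According to (\ref{e:est}), on this set every $y$-derivative of $K_b(\tau a,y)$ is $O(e^{-m\tau})$ for every $m$. Hence
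$$\Psi(y)=y-\int_0^\infty\beta(e^{C\tau}z)\,K_a(\tau a,y)\,d\tau$$
is smooth on $B$. It is admissible, since the integrand is flat on $Z$.

By (\ref{e:cook}), $S(\tau a,y)=y-\int_0^\tau K_a(\sigma a,y)\,d\sigma$. So at any $p\in\R^I\cap B$ the jets of $S(\tau a,\cdot)$ converge to those of $\Psi$ as $\tau\to\infty$, while the jets of $K_b(\tau a,\cdot)$ converge to zero. The same bounds, with $S(\tau a,0)=0$, give $|S(\tau a,p)|\le C'|p|$ for some $C'\ge1$ independent of $\tau$ and $p$. For $0\le\sigma\le\tau$ we have
$$\phi_{-\sigma a}(L_{\tau a}p)=S(\sigma a,L_{(\tau-\sigma)a}p),\qquad |L_{(\tau-\sigma)a}p|\le|p|.$$
Thus $(\tau a,p)$ satisfies (\ref{e:inside}) for all $\tau\geq0$, provided $|p|<1/C'$. We take jets at $p$ in the first formula (\ref{e:der}) and let $\tau\to\infty$. This gives (\ref{e:goal}).
\end{proof}

\begin{lem}\label{l:bal}
If $I$ is balanced and $(\mathrm F_I)$ holds, then after an admissible change of coordinates all $Y_b$ are flat on $\R^I$ near $0$.
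\end{lem}

\begin{proof}
We first apply Lemma~\ref{l:jets}. This finishes the proof if $\ft_I=\ft$, in particular if $I=\emptyset$. Otherwise, we make the cut-off so that $Y_b$ is flat on the whole of $\R^I$ for $b\in\ft_I$, and we choose a complement $\fc$ of $\ft_I$ in $\ft$. Take $c_i\ge1$ with $\sum_{i\in I}c_iw_i=0$, and put
$$\mu(x)=\prod_{i\in I}|x^i|^{c_i},\qquad\Omega=\{x\in\R^I\cap B:\mu(x)>0\},\qquad\delta=1\Big/\sum_{i\in I}c_i.$$
The function $\mu$ is invariant under all $L_a$. On $\Omega$ we have
\begin{equation}\label{e:mu}
\mu(x)\le\min_{i\in I}|x^i|,\qquad\dist(x,Z)\le\min_{i\in I}|x^i|\le\mu(x)^\delta.
\end{equation}

For $x\in\Omega$ consider the function $a\mapsto|L_ax|^2=\sum_{i\in I}(x^i)^2e^{2w_i(a)}$ on $\fc$. Its Hessian is positive definite. It is proper, because for each non-zero $a\in\fc$ some $w_i(a)$, $i\in I$, is positive. So it has a unique minimum point $a(x)$, which is smooth in $x$. By uniqueness,
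\begin{equation}\label{e:equiv}
Da(x)A_bx=-b\quad(b\in\fc),\qquad Da(x)A_bx=0\quad(b\in\ft_I).
\end{equation}
By convexity, the points $x_\sigma=L_{\sigma a(x)}x$, $0\le\sigma\le1$, satisfy $|x_\sigma|\le|x|$. Thus they lie in $\Omega$, and (\ref{e:mu}) holds for all of them with the same value $\mu=\mu(x)$.

Comparing the coordinates of $x_0$ and $x_1$, we get $|w_i(a(x))|\le|\ln\mu|$ for $i\in I$, and hence $|a(x)|\le C|\ln\mu|$. The Hessian at $a(x)$ is bounded below by a positive multiple of $\mu^2$. Implicit differentiation of the equation $\sum_{i\in I}(x^i)^2e^{2w_i(a)}w_i|_{\fc}=0$ then shows that every derivative of $a(x)$ is bounded by a constant times a power of $1/\mu$.

Define $\Psi_0(y)=S(a(x),y)$ for $y=(x,z)$, $x\in\Omega$. We insert the above bounds into (\ref{e:cook}) and (\ref{e:est}). At the points $(x,0)$, a given derivative of $\Psi_0-\id$ is $O(\mu^{\delta m-C})$, with $m$ arbitrary and $C$ independent of $m$. Consequently, the functions
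$$f_\alpha(x)=\pa_z^\alpha(\Psi_0-\id)(x,0),$$
extended by zero, are smooth on $\R^I\cap B$ and flat where $\mu=0$. For sufficiently small $\varepsilon_\alpha>0$, the Borel series
$$\Psi(y)=y+\sum_\alpha\beta(z/\varepsilon_\alpha)\,f_\alpha(x)\,\frac{z^\alpha}{\alpha!}$$
converges with all derivatives. The terms of the sum are flat on the hyperplanes $y^i=0$, $i\in I$, so $\Psi$ is admissible by (\ref{e:Z}). It has the same jets as $\Psi_0$ at the points of $\Omega$.

For $a=a(x)$, formulae (\ref{e:cook}) and (\ref{e:est}) also give
$$\phi_{-\sigma a}(L_ax)=S(\sigma a,x_{1-\sigma})=x_{1-\sigma}+O(\mu),$$
uniformly for $0\le\sigma\le1$. So $(a(x),x)$ satisfies (\ref{e:inside}) for all sufficiently small $x\in\Omega$. Near such a point, (\ref{e:der}) and (\ref{e:equiv}) yield
$$D\Psi_0(y)A_by-\Delta_b(\Psi_0(y))=\begin{cases}0,&b\in\fc,\\ -K_b(a(x),y),&b\in\ft_I.\end{cases}$$
The last expression is flat on $\Omega$, because $Y_b$ is flat on $\R^I$ for $b\in\ft_I$. As $\Omega$ is dense in $\R^I\cap B$, we obtain (\ref{e:goal}).
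\end{proof}

\begin{theo}\label{t:lin}
Let $\Delta_a$, $a\in\ft$, be a linear family of commuting vector fields which vanish at $\theta$ and have real diagonalizable linear parts. The following are equivalent:
\begin{description}
\item[(a)] there are coordinates around $\theta$ which are homogeneous for all $\Delta_a$;
\item[(b)] for each balanced $I$, the space $\ft_I$ is spanned by elements $b$ such that $\Delta_b$ has homogeneous coordinates around $\theta$;
\item[(c)] the condition $(\mathrm F_I)$ holds for each balanced $I$.
\end{description}
\end{theo}

\begin{proof}
Clearly (a) implies (b). Assume (b), and let $(b_l)$ be a basis of $\ft_I$ formed by such elements. Each $\Delta_{b_l}$ equals $A_{b_l}$ in suitable coordinates centred at any of its zeros near $\theta$. Suppose that the common zeros of $\Delta_{b_1},\dots,\Delta_{b_{l-1}}$ form a submanifold $F'$ near $\theta$. The field $\Delta_{b_l}$ commutes with these fields, so it is tangent to $F'$. Some of its homogeneous coordinates restrict to coordinates on $F'$. Hence its zeros in $F'$ form a submanifold with tangent space $T_\theta F'\cap\ker A_{b_l}$. Induction on $l$ gives $(\mathrm F_I)$.

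Assume (c). We apply Lemma~\ref{l:unb} or Lemma~\ref{l:bal} to all subsets $I$ in the chosen order, starting with $I=\emptyset$ and $Z=\emptyset$. After the last step, $I=\{1,\dots,N\}$, all $Y_a$ vanish near $0$.
\end{proof}

\begin{remark}
Suppose that $0$ is not in the convex hull of any $\dim\ft$ or fewer of the weights. By Carath\'eodory's theorem, $\ft_I=0$ for every non-empty balanced $I$, and (c) is a formal condition at the single point $\theta$. This is the weakly hyperbolic case, covered by \cite{Ch}.
\end{remark}

\section{Homogeneity relations}

We return to a single vector field $\Delta$. Let $\Lambda$ be a non-empty set of positive reals closed under addition, and put $\Lambda^\pm=\Lambda\cup\{0\}\cup(-\Lambda)$. The main cases are $\Lambda^\pm=\Z$ and $\Lambda^\pm=\R$. For $\lambda\in\Lambda^k$ we write $t^\lambda=(t^{\lambda_1},\dots,t^{\lambda_k})$.

\begin{definition}\label{d:smooth}
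The flow $h$ is {\it $\Lambda$-smooth at} $(p,q)\in M\times M$ if there exist $k\ge1$, $\lambda\in\Lambda^k$, open neighbourhoods $O$ of $0$ in $\R^k$ and $W$ of $(p,q)$, and a smooth map $\Phi:O\times W\to\R^N$, such that each $\Phi(s,\cdot)$ is a submersion and
$$R_t\cap W=\{\Phi(t^\lambda,\cdot)=0\}\quad\text{for all sufficiently small }t>0.$$
These sets may be empty. A {\it homogeneity relation} is a smooth action of $\R_{>0}$ which is $\{1,2,\dots\}$-smooth at all points of $M\times M$.
\end{definition}

For $\Lambda=\{1,2,\dots\}$ we can always take $t$ itself as the only parameter. So an action is a homogeneity relation exactly when the closure $R$ of its graph
$$\{(t,p,h_t(p)):t>0,\ p\in M\}\subset\R\times M\times M$$
is a smooth submanifold with boundary, transversal to $\{t=0\}$.

\begin{example}\label{ex:bundle}
The action on a graded bundle with weights in $\Lambda^\pm$ is $\Lambda$-smooth everywhere. For $p,q$ in the same fibre this follows from (\ref{e:model}). For $p,q$ in different fibres all graphs avoid a neighbourhood of $(p,q)$. In particular, each $\Z$-graded bundle of \cite{GGR} carries a homogeneity relation.
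\end{example}

Given $\lambda$, let $\Sigma$ be the set of combinations of $\lambda_1,\dots,\lambda_k$ with non-negative integer coefficients. It is a closed discrete subset of $\R$, contained in $\Lambda\cup\{0\}$.

\begin{lem}\label{l:exp}
Let $f(t)=\sum c_{\gamma,j}\,t^\gamma(\ln t)^j$ be a finite sum, with complex $\gamma$ and integers $j\ge0$.
\begin{description}
\item[(a)] If all $\operatorname{Re}\gamma<m$ and $f(t)=O(t^m)$ as $t\to0$, then all $c_{\gamma,j}$ vanish.
\item[(b)] If $f(t)=g(t^\lambda)$ for small $t$, where $g$ is smooth near $0$, then only terms with $j=0$ and $\gamma\in\Sigma$ occur.
\end{description}
\end{lem}

\begin{proof}
If (a) fails, let $\alpha$ be the least real part of an exponent which occurs, and $j$ the highest power of $\ln t$ accompanying this real part. Up to $o(1)$, the quotient $f(t)/(t^\alpha(\ln t)^j)$ is a non-zero trigonometric sum in $\ln t$. Such a sum has positive mean square, so it cannot tend to $0$. This contradicts $f(t)=O(t^m)$.

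For (b), take $m$ larger than all $\operatorname{Re}\gamma$. By Taylor's formula, $g(t^\lambda)$ equals, up to $O(t^m)$, a combination of the powers $t^\sigma$ with $\sigma\in\Sigma$, $\sigma<m$. Now apply (a) to the difference.
\end{proof}

In the next three lemmas, $\theta$ is a zero of $\Delta$ with linear part $A$, and $h$ is $\Lambda$-smooth at $(\theta,\theta)$, with $\lambda$, $W$, $\Phi$ as in Definition~\ref{d:smooth}. The set $R_0=\{\Phi(0,\cdot)=0\}$ is an $N$-dimensional submanifold of $W$ containing $(\theta,\theta)$. We decompose $T_\theta M=V_+\oplus V_0\oplus V_-$ according to the signs of the real parts of the eigenvalues of $A$.

\begin{lem}\label{l:linear}
The operator $A$ is diagonalizable, its eigenvalues lie in $\Sigma\cup(-\Sigma)$, and
\begin{equation}\label{e:tang}
T_{(\theta,\theta)}R_0=(V_+\times0)\oplus\{(\xi,\xi):\xi\in V_0\}\oplus(0\times V_-).
\end{equation}
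Let $(u,v)$ be any coordinates centred at $\theta$ whose $u$- and $v$-directions at $\theta$ are $V_+\oplus V_0$ and $V_-$. Then there is a smooth map $G$ such that, in a fixed neighbourhood of $(\theta,\theta)$ and for all small $t$, the graph $R_t$ is given by
\begin{equation}\label{e:cross}
(u',v)=G(t^\lambda,u,v').
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi_1(s)$ and $\Phi_2(s)$ be the partial differentials of $\Phi(s,\cdot)$ at $(\theta,\theta)$ along the two factors. For small $t$,
$$\Phi_1(t^\lambda)+\Phi_2(t^\lambda)\,t^A=0.$$
We apply this to $\xi\in V_+$, and to $t^{-A}\xi$ with $\xi\in V_-$, and let $t\to0$. We find that $\Phi_1(0)$ vanishes on $V_+$ and $\Phi_2(0)$ vanishes on $V_-$.

For $\xi\in V_0$, the vector $t^A\xi$ grows at most as a power of $|\ln t|$. So $\Phi_1(0)\xi+\Phi_2(0)t^A\xi=O(t^\varepsilon)$ for some $\varepsilon>0$. By Lemma~\ref{l:exp}(a), this expression vanishes for all $t>0$. Hence, for each $t$, the tangent space of $R_0$ contains
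$$(V_+\times0)\oplus\{(\xi,t^A\xi):\xi\in V_0\}\oplus(0\times V_-),$$
and the two spaces are equal because both have dimension $N$. It follows that $t^A|_{V_0}$ does not depend on $t$. Thus $A|_{V_0}=0$, and (\ref{e:tang}) holds.

The space (\ref{e:tang}) projects isomorphically onto the variables $(u,v')$, so the Implicit Function Theorem gives (\ref{e:cross}). The map $G(t^\lambda,\cdot)$ vanishes at $0$, and its differential there is $(u,v')\mapsto(t^Au,t^{-A}v')$. Lemma~\ref{l:exp}(b), applied to the entries of this matrix, shows that $A$ has no nilpotent part and that its eigenvalues lie in $\Sigma\cup(-\Sigma)$.
\end{proof}

\begin{lem}\label{l:formal}
The field $\Delta$ is formally equivalent to $A$ at every zero sufficiently close to $\theta$.
\end{lem}

\begin{proof}
The same $\lambda$ and $\Phi$ serve for all nearby zeros. The eigenvalues at these zeros vary continuously in the closed discrete set $\Sigma\cup(-\Sigma)$, so they are locally constant, together with their multiplicities. It is therefore enough to treat $\theta$ itself.

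Suppose that $A$ is diagonal and $\Delta(y)=Ay+O(|y|^d)$, where $d\ge2$. The usual Poincar\'e--Dulac change of coordinates removes the non-resonant terms of degree $d$. So we can assume that
$$\Delta(y)=Ay+P(y)+O(|y|^{d+1}),\qquad P(t^Ay)=t^AP(y),$$
where $P=(P_u,P_v)$ is a polynomial map with all terms of degree $d$. For each fixed $t$ we then have
$$h_t(y)=t^A\big(y+\ln t\,P(y)\big)+O(|y|^{d+1}).$$
Solving $y'=h_t(y)$ for $(u',v)$, we see that the terms of degree $d$ in the Taylor series of $G(t^\lambda,\cdot)$ are
$$\ln t\,\big(t^AP_u(u,t^{-A}v'),\ -P_v(u,t^{-A}v')\big).$$
If $P\ne0$, some Taylor coefficient equals $c\,t^\gamma\ln t$ with $c\ne0$. This contradicts Lemma~\ref{l:exp}(b). Hence $P=0$, and we conclude by induction on $d$.
\end{proof}

\begin{lem}\label{l:zeros}
Near $\theta$, the zeros of $\Delta$ form a submanifold of dimension $\dim V_0$.
\end{lem}

\begin{proof}
For small $t$ and $(p,q)\in R_t\cap W$, differentiate the identities
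$$\Phi((rt)^\lambda,p,h_r(q))=0,\qquad\Phi((rt)^\lambda,h_{1/r}(p),q)=0$$
at $r=1$. The first argument contributes $\sum_j\lambda_jt^{\lambda_j}\pa_{s_j}\Phi$, which tends to $0$ with $t$. Every point of $R_0$ is a limit of points of $R_t$, since $\Phi(0,\cdot)$ is a submersion. Therefore both $(0,\Delta)$ and $(\Delta,0)$ are tangent to $R_0$.

Consider the set of composable pairs
$$Q=\{(p,m,q):(p,m)\in R_0,\ (m,q)\in R_0\}.$$
The two projections of the space (\ref{e:tang}) are $V_+\oplus V_0$ and $V_0\oplus V_-$, and they span $T_\theta M$. So $Q$ is a manifold near $(\theta,\theta,\theta)$, and the differential of $(p,m,q)\mapsto m$ at this point has image $V_0$.

For $(p,m,q)\in Q$, the vector $\xi=\Delta(m)$ solves the linear system
$$(0,\xi)\in T_{(p,m)}R_0,\qquad(\xi,0)\in T_{(m,q)}R_0.$$
At $(\theta,\theta,\theta)$ the space of solutions is $V_-\cap V_+=0$, so it is zero at all nearby points of $Q$. Hence $\Delta(m)=0$ there. It follows that the zero set of $\Delta$ contains a submanifold through $\theta$ of dimension $\dim V_0$.

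On the other hand, in coordinates, the vanishing of the $V_+\oplus V_-$ components of $\Delta$ defines near $\theta$ a submanifold of the same dimension, and it contains all zeros. The two submanifolds coincide near $\theta$.
\end{proof}

\begin{theo}\label{t:main}
Let $\theta$ be a zero of a smooth vector field $\Delta$. The following are equivalent:
\begin{description}
\item[(a)] there are homogeneous coordinates around $\theta$ with weights in $\Lambda^\pm$;
\item[(b)] for some open neighbourhood $U$ of $\theta$, the flow of $\Delta|_U$ is $\Lambda$-smooth at $(\theta,\theta)$.
\end{description}
Consequently, $M$ has an atlas of homogeneous coordinates with weights in $\Lambda^\pm$ if and only if {\rm(b)} holds at every zero of $\Delta$.
\end{theo}

\begin{proof}
Assume (a), and let $U$ be a ball in homogeneous coordinates centred at $\theta$. The function $|t^Ay|^2$ is convex in $\ln t$, so each orbit of the linear flow stays in $U$ for an interval of times. Hence the graphs of the flow of $\Delta|_U$ are given in $U\times U$ by (\ref{e:model}), and (b) follows.

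Assume (b). By Lemma~\ref{l:linear}, the linear part is diagonalizable with eigenvalues in $\Lambda^\pm$. We apply Theorem~\ref{t:lin} with $\ft=\R$ and $\Delta_a=a\Delta$. If $\ft_I=0$, then $(\mathrm F_I)$ is trivial. If $\ft_I=\R$, it follows from Lemmas~\ref{l:formal} and~\ref{l:zeros}.
\end{proof}

We now pass from coordinates to bundles.

\begin{theo}\label{t:global}
Let $h$ be a smooth action of $\R_{>0}$ on $M$ with fixed point set $M_0$. The following are equivalent:
\begin{description}
\item[(a)] an invariant open neighbourhood of $M_0$ is equivariantly diffeomorphic to a graded bundle over $M_0$ with weights in $\Lambda^\pm$;
\item[(b)] $h$ is $\Lambda$-smooth at $(\theta,\theta)$ for all $\theta\in M_0$, and an invariant open neighbourhood of $M_0$ has a continuous retraction onto $M_0$ which is constant on orbits.
\end{description}
If $M_0$ is compact, they are also equivalent to
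\begin{description}
\item[(c)] $h$ is $\Lambda$-smooth at all points of $M_0\times M_0$.
\end{description}
The bundle in {\rm(a)} can be chosen split.
\end{theo}

\begin{proof}
By Example~\ref{ex:bundle}, (a) implies (b) and (c). Assume now either (b), or (c) with $M_0$ compact. By Theorem~\ref{t:main}, $M_0$ is a closed submanifold covered by homogeneous charts. The eigenspaces of the linear parts of $\Delta$ with non-zero eigenvalues form a split graded bundle $E=\bigoplus_wE_w$, and $TM|_{M_0}=TM_0\oplus E$. We shall embed $E$ in $M$.

\smallskip\noindent
{\it Step 1: a conjugacy near $M_0$.} Cover $M_0$ by balls $U_j$ in homogeneous coordinates $(y^i_j)$ centred at zeros. Let $\pi_j:U_j\to M_0$ set the coordinates of non-zero weight equal to zero, and let $(\rho_j)$ be a subordinate partition of unity on $M_0$. Choose an embedding $\iota$ of $M_0$ in a Euclidean space, and a smooth map $r$ from a neighbourhood of its image to $M_0$ with $r\circ\iota=\id$. Define germs of maps along $M_0$ by
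$$\pi=r\circ\sum_j(\rho_j\iota)\circ\pi_j,\qquad
\kappa(p)=\sum_j\rho_j(\pi(p))\sum_{i:\,w_i\ne0}y^i_j(p)\,\pa_{y^i_j}\big|_{\pi(p)}\in E_{\pi(p)},$$
each summand being extended by zero.

The map $\pi$ is a retraction with $T\pi(\Delta)=0$. So $\kappa$ relates $\Delta$ to the weight vector field of $E$. It is the identity on $M_0$, and its differential along $M_0$ is the identity of $TM_0\oplus E$. Hence it is a diffeomorphism between neighbourhoods of $M_0$.

Choose a metric on $E$ for which the $E_w$ are orthogonal, scaled so that $\psi=\kappa^{-1}$ is defined on the open unit disc bundle $D$. By convexity, each orbit stays in $D$ for an interval of times. So $\psi(t.e)=h_t(\psi(e))$ whenever $e$ and $t.e$ lie in $D$. Therefore $\psi|_D$ extends to an equivariant local diffeomorphism $\widehat D\to M$, where $\widehat D=\bigcup_{t>0}t.D$.

\smallskip\noindent
{\it Step 2: orbits do not return.} Each $\theta\in M_0$ has an open neighbourhood $W_\theta\subset\psi(D)$ such that, for $e,e'\in D$,
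\begin{equation}\label{e:return}
\psi(e),\psi(e')\in W_\theta,\quad h_t(\psi(e))=\psi(e')\quad\Longrightarrow\quad e'=t.e.
\end{equation}
By symmetry we can assume $t\le1$. Take homogeneous coordinates $(u,v)$ centred at $\theta$, coming from $\psi$ and a trivialization of $E$, and put $W_\theta=\{|u|<\eta,\ |v|<\eta\}$. By (\ref{e:cross}), for $\eta$ small and $t$ less than some $\varepsilon$, a point of $R_t\cap(W_\theta\times W_\theta)$ is determined by $(u,v')$. The point given by (\ref{e:model}) belongs to this set, which proves (\ref{e:return}) for $t<\varepsilon$. For $\varepsilon\le t\le1$ we decrease $\eta$ so that $t.e\in D$, and use the injectivity of $\psi$ on $D$.

\smallskip\noindent
{\it Step 3: injectivity.} We claim that $M_0$ has a neighbourhood $W$ such that any two points of $W$ on the same orbit lie in a common $W_\theta$.

In case (b), let $\varpi:M'\to M_0$ be the given retraction. Take a locally finite cover of $M_0$ by compact sets $C_j\subset W_{\theta_j}\cap M_0$. Then
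$$W=M'\setminus\bigcup_j\big(\varpi^{-1}(C_j)\setminus W_{\theta_j}\big)$$
is open, contains $M_0$, and has the required property.

In case (c), suppose that the claim fails. By compactness, there are points of $R_{t_n}$, with $t_n\le1$, which converge to some $(\theta,\theta')\in M_0\times M_0$ with $\theta\ne\theta'$. Necessarily $t_n\to0$. So the map $\Phi$ of Definition~\ref{d:smooth} at $(\theta,\theta')$ vanishes at $(0,\theta,\theta')$. Use homogeneous coordinates centred at $\theta$ and $\theta'$ on the two factors. By the Implicit Function Theorem, for small $t$ the manifolds $R_t$ are, near $(\theta,\theta')$, graphs over a fixed set of $N$ of these $2N$ coordinates. The point of $R_t$ where these $N$ coordinates vanish tends to $(\theta,\theta')$ as $t\to0$. The field $(\Delta,\Delta)$ is tangent to $R_t$ and the coordinates are homogeneous, so the field vanishes at this point. The point is thus of the form $(p,h_t(p))=(p,p)$. We get $\theta=\theta'$, a contradiction.

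This proves the claim. We now rescale the metric, making $D$ smaller, so that $\psi(D)\subset W$. By (\ref{e:return}), the map $\widehat D\to M$ is then injective, and so it is an open embedding.

\smallskip\noindent
{\it Step 4: $\widehat D$ is isomorphic to $E$.} The function $\nu(e)=\inf_{t>0}|t.e|$ is invariant and upper semicontinuous, $\nu(ce)=c\,\nu(e)$ for $c>0$, and $\widehat D=\{\nu<1\}$. It is positive exactly on the open set of vectors with non-zero components of both positive and negative weight. There the infimum is a unique non-degenerate minimum, so $\nu$ is smooth.

Let $g:[0,\infty)\to[0,1)$ be a diffeomorphism equal to the identity near $0$. The map $e\mapsto g(\nu(e))\,e/\nu(e)$, understood as the identity where $\nu$ is small, is smooth and equivariant. It maps $E$ onto $\widehat D$, and its inverse is given by the same formula with $g^{-1}$.
\end{proof}

\begin{cor}
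Let $h$ be a smooth action of $\R_{>0}$ on $M$ such that the closure $R$ of its graph in $\R\times M\times M$ is a smooth submanifold with boundary. Then $M$ has an atlas of homogeneous coordinates with integer weights. If $h$ is a homogeneity relation and $M_0$ is compact, then an invariant open neighbourhood of $M_0$ is a $\Z$-graded bundle.
\end{cor}

\begin{proof}
For $\theta\in M_0$, the manifold $R$ contains the half-line $\{(t,\theta,\theta):t\ge0\}$. So $t$ has no critical points on $R$ near $(0,\theta,\theta)$. The nearby points with $t=0$ are minima of $t$, hence boundary points, while the points with $t>0$ are interior. Thus $h$ is $\{1,2,\dots\}$-smooth at $(\theta,\theta)$, and Theorem~\ref{t:main} applies. The last statement follows from Theorem~\ref{t:global}.
\end{proof}

\begin{cor}\label{c:monoid}
Let $h$ be a continuous action of the monoid $(\R_{\ge0},\cdot)$ on $M$ which is smooth for $t>0$. Suppose that near each point $(0,\theta)$, $\theta\in h_0(M)$, we have $h_t(p)=H(t^\lambda,p)$ for some $\lambda\in\Lambda^k$ and a smooth map $H$. Then $M$ is equivariantly diffeomorphic to a split graded bundle with weights in $\Lambda$.
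\end{cor}

\begin{proof}
We have $M_0=h_0(M)$. Condition (b) of Theorem~\ref{t:global} holds with the retraction $h_0$ and, in coordinates, $\Phi(s,p,q)=q-H(s,p)$. Every orbit tends to $M_0$ as $t\to0$. So the invariant neighbourhood is all of $M$, and no weight is negative.
\end{proof}

For $\Lambda=\{1,2,\dots\}$, this is the graded bundle structure of \cite[Theorems 4.1 and 4.2]{GR}, together with its known splitting \cite{BGG}.

\begin{remark}
For weights of both signs, the neighbourhood in Theorem~\ref{t:global} cannot in general be all of $M$. Remove the closed orbit of $(1,0,1)$ from $\R^3$ with weights $(1,1,-1)$. We get a homogeneity relation with a single fixed point on a connected manifold which is not contractible. More generally, no condition inherited by invariant open neighbourhoods of $M_0$ can single out the graded bundles themselves.
\end{remark}

\begin{remark}
Compactness is needed for (c) to imply (a). Choose disjoint intervals $(1/n-\varepsilon_n,1/n+\varepsilon_n)\subset(0,\infty)$, and let $X_n=\{(x_n,y_n):|x_ny_n|<\varepsilon_n\}$. Give $\R^2$ and all $X_n$ the weights $(1,-1)$, and attach $X_n$ to $\R^2$ along $\{x_n>0\}$ by
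$$x=x_n,\qquad y=y_n+\frac1{nx_n}.$$
The gluing maps are equivariant and have closed graphs, so we get a Hausdorff surface with an action. The invariant function $xy$ extends to it and separates the fixed points, and (c) follows. But an invariant neighbourhood of $0\in\R^2$ contains the orbit $\{xy=1/n,\ x>0\}$ for large $n$, and this orbit tends to the origin of $X_n$. So the fixed points have no pairwise disjoint invariant neighbourhoods, and (a) fails.
\end{remark}

\section{Double homogeneity}\label{s:double}

\begin{definition}
Weight vector fields $\Delta^1,\dots,\Delta^r$ on $M$ are {\it compatible} if $M$ has an atlas whose coordinates are homogeneous with respect to all of them.
\end{definition}

Compatible vector fields commute. For homogeneity structures the converse holds \cite[Theorems 5.1 and 5.2]{GR}. It fails already for the weights $1$ and $-1$.

\begin{example}
Let $f:\R\to\R$ be smooth, flat at $0$, and positive elsewhere. The complete vector fields
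$$\Delta^1=x\pa_x-y\pa_y,\qquad\Delta^2=(1+f(xy))\,\Delta^1$$
on $\R^2$ commute and vanish only at $0$. The function
$$\ell=\frac{f(xy)}{1+f(xy)}\,\ln|x|$$
extends smoothly by zero to $x=0$, and $\Delta^2(\ell)=f(xy)$. So $(xe^{-\ell},ye^{\ell})$ are coordinates around $0$ of weights $(1,-1)$ for $\Delta^2$. Thus both fields are weight vector fields. They are not compatible, since $\Delta^2-\Delta^1$ is flat at $0$ and does not vanish on any neighbourhood of $0$.
\end{example}

In this example a linear combination of the two fields is not a weight vector field. This is the only obstruction.

\begin{theo}\label{t:multi}
Commuting weight vector fields $\Delta^1,\dots,\Delta^r$ are compatible if and only if every linear combination $\Delta_a=\sum_ja_j\Delta^j$, $a\in\R^r$, is a weight vector field.
\end{theo}

\begin{proof}
Necessity is clear. For the converse, fix $\theta\in M$ and put $\ft=\{a:\Delta_a(\theta)=0\}$. By Theorem~\ref{t:lin}, there are coordinates centred at $\theta$ in which all $\Delta_a$, $a\in\ft$, are linear and diagonal.

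Let $e_1,\dots,e_m$ be a basis of a complement of $\ft$. The vectors $\Delta_{e_j}(\theta)$ are linearly independent and, by commutativity, have weight zero for $\ft$. So their span has a linear complement $V$ invariant under $\ft$. The map
$$(\tau,z)\mapsto\exp\Big(\sum_j\tau_j\Delta_{e_j}\Big)(z),\qquad\tau\in\R^m,\ z\in V,$$
is a diffeomorphism near $(0,0)$. In the resulting coordinates $\Delta_{e_j}=\pa_{\tau_j}$, while the fields $\Delta_a$, $a\in\ft$, are linear vector fields in $z$ alone. The functions $e^{\tau_j}$, together with diagonalizing linear coordinates on $V$, are homogeneous for all $\Delta_a$.
\end{proof}

By Theorem~\ref{t:main}, this condition can be read from the graphs of the flows. At a common zero of two fields, only finitely many explicit combinations have to be tested.

\begin{theo}\label{t:double}
Let $\Delta^1,\Delta^2$ be commuting weight vector fields which vanish at $\theta$, and let $w_i=(w^1_i,w^2_i)$ be the joint eigenvalues of their linear parts. Simultaneously homogeneous coordinates around $\theta$ exist if and only if
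$$w^2_i\Delta^1-w^1_i\Delta^2$$
has homogeneous coordinates around $\theta$ whenever $w_i\ne0$ and some $w_j$ is a negative multiple of $w_i$.
\end{theo}

\begin{proof}
Necessity is clear. For sufficiency we check Theorem~\ref{t:lin}(b) with $\ft=\R^2$. It holds automatically if $\ft_I=0$ or $\ft_I=\R^2$. If $\ft_I$ is a line, the weights $w_i$, $i\in I$, span a line. As $I$ is balanced, two of them, $w_i$ and $w_j$, point in opposite directions, and $\ft_I$ is spanned by $(w^2_i,-w^1_i)$.
\end{proof}

\begin{cor}
Let $\Delta^1$ be the weight vector field of a homogeneity structure $h^1$, for instance the Euler vector field of a vector bundle. Then every weight vector field $\Delta^2$ which commutes with $\Delta^1$ is compatible with it.
\end{cor}

\begin{proof}
At a common zero all $w^1_i$ are non-negative. So the combinations in Theorem~\ref{t:double} are multiples of $\Delta^1$, and that theorem applies. At a zero of $\Delta^1$ where $\Delta^2\ne0$, the proof of Theorem~\ref{t:multi} applies with $\ft=\R\times0$. Any other point is moved into one of the charts so obtained by a diffeomorphism $h^1_t$ with small $t>0$, and this diffeomorphism preserves both fields.
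\end{proof}

\end{document}
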